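# Regularity of the Green bundles for geodesic flows in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Green bundles of every closed $C^4$ surface of nonpositive curvature are $\frac12$-Hölder, and that for $C^5$ surfaces the horocycles have uniformly Lipschitz curvature. Both results are sharp, and nothing is assumed about the zero set of the curvature. In every dimension $n\ge3$, Hölder continuity fails for a real-analytic rank one metric, and the optimal modulus of continuity is $1/|\log\delta|$. The horospheres themselves are $C^{2+\vartheta}$ for all $\vartheta<1$ in all dimensions.

**Contents.** 1. Introduction. 2. Nonpositively curved manifolds. 3. Hölder continuity on surfaces. 4. Curvature of horocycles. 5. Higher dimensions. A. Analytic approximation.

## 1 Introduction

The invariant bundles of the geodesic flow on a closed negatively curved manifold are Hölder continuous [An], and on surfaces they are $C^1$ [HP]. Much of the ergodic theory of these flows rests on this regularity.

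Far less is known once the curvature is allowed to vanish. The stable and unstable bundles survive as the *Green bundles*. They are continuous, and horospheres are $C^2$ [HI]. Ballmann, Brin and Burns [BBB] and Gerber and Niţică [GN] gave examples limiting what more can be true.

The main positive result is due to Gerber and Wilkinson [GW]. They showed for surfaces that the Green bundles are Hölder and the stable and unstable leaves are uniformly $C^{1+\mathrm{Lip}}$, provided that flat geodesics are closed and the curvature vanishes to finite order somewhere on each of them. This covers real-analytic surfaces. For general surfaces they obtained only $C^{1+1/2}$ leaves. Their work leaves three questions open.

1. Are the Green bundles Hölder on every smooth closed nonpositively curved surface?
2. Are the leaves uniformly $C^{1+\mathrm{Lip}}$ on every such surface?
3. Are the Green bundles Hölder in higher dimensions, at least for real-analytic metrics?

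Later work has had to get around these questions. The geometric potential, not being known to be Hölder, is treated separately in [BCFT]. Chen, Kao and Park [CKP] prove its Hölder continuity at the singular set under curvature hypotheses. Lima, Matheus and Melbourne [LMM2] needed both kinds of regularity for their limit theorems on a family of surfaces with a flat cylinder. They obtained $C^{1+\mathrm{Lip}}$ leaves for part of that family and a logarithmic modulus of continuity for the bundles. The recent proof of ergodicity for nonpositively curved surfaces [RRW] concerns a different property, the measure of the singular set.

In this paper we answer all three questions: yes, yes and no.

For a unit vector $v$, let $U(v)$ be the second fundamental form of the stable horosphere of $v$. The Green bundles are the graphs of $-U(v)$ and $U(-v)$. The geometric potential, with volume measured on horospheres, is $-\operatorname{tr}U(-v)$. On a surface, $U(v)$ is determined by the curvature $k(v)$ of the horocycle. A manifold is called $C^m$ if its metric is $C^m$.

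**Theorem A.** *Let $S$ be a closed surface.*

*(a) If $S$ is $C^4$ and nonpositively curved, then $k$ is $\frac12$-Hölder on $T^1S$.*

*(b) If $S$ is $C^3$ and has no focal points, then $k$ is $\frac13$-Hölder on $T^1S$.*

*The same holds for the Green bundles and the geometric potential.*

**Theorem B.** *Let $S$ be a closed $C^5$ surface of nonpositive curvature. There is $C>0$ such that the curvature of every horocycle is a $C$-Lipschitz function of arclength. Hence the stable and unstable leaves are uniformly $C^{1+\mathrm{Lip}}$.*

**Remark 1.1.** Theorems A(a) and B cannot be improved, even for $C^\infty$ surfaces. The obstructions go back to [BBB, GN], and we verify them in Proposition 4.5.

**Remark 1.2.** The surfaces in [LMM2] have a neck with profile $1+(|s|-L)^r$, $r>4$. For them, Theorem 3.2 replaces the logarithmic modulus of [LMM2, Theorem 4.8] by the Hölder exponent $(r-2)/r$. Section 4.3 gives $C^{1+\mathrm{Lip}}$ leaves for all $r>4$. According to [LMM2, Section 2.3], this property is the only reason their main theorems assume $r\ge5$.

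Our remaining results concern arbitrary dimension.

**Theorem C.** *Let $M$ be a closed $C^4$ manifold of nonpositive curvature. The following moduli of continuity hold for small $\delta$, up to a constant depending only on $M$.*

*(a) The map $v\mapsto U(v)$ has modulus $1/|\log\delta|$.*

*(b) The Hessian of every Busemann function on $\widetilde M$ has modulus $\delta|\log\delta|^{1/2}$. In particular, horospheres are uniformly $C^{2+\vartheta}$ for every $\vartheta<1$.*

Part (a) is elementary. Its interest is that it is optimal.

**Theorem D.** *For each $n\ge3$ there is a closed real-analytic rank one $n$-manifold of nonpositive curvature, with unit vectors $v_t\ne w_t$ and a constant $c>0$, such that $d(v_t,w_t)\to0$ as $t\to\infty$ and*
$$|\operatorname{tr}U(v_t)-\operatorname{tr}U(w_t)|\ge \frac{c}{|\log d(v_t,w_t)|}.$$
*In particular, neither the Green bundles nor the geometric potential are Hölder.*

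**Remark 1.3.** We do not know whether the logarithm in Theorem C(b) can be removed for $n\ge3$, or whether Theorem B holds for all $C^4$ surfaces.

Our starting point is the method of [LMM2, Section 4], which develops that of [GW]. The variation of $k$ is an integral of the variation of the curvature against Jacobi fields. The gradient of the curvature is bounded by a power of the curvature, and the integral is cut off at a time adapted to the distance.

In those papers the argument is completed by pointwise comparisons between $k(v)$, $k(-v)$ and the curvature, which is where information on the flat geodesics enters. We need no such comparison. We cut off when a Jacobi field reaches a prescribed size, and we absorb the curvature using the Jacobi equation and the Wronskian.

Theorem B also requires a recurrence argument. It is related in spirit to the use of near returns of flat strips in [GKT] and by Cao and Xavier (see [WLW]). The manifold in Theorem D is a variant of Heintze's example [BBE]. Real-analytic rank one manifolds containing flats were constructed earlier, by a different method, in [AS].

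Section 2 collects background. Theorem A is proved in Section 3, Theorem B in Section 4, and Theorems C and D in Section 5. Appendix A contains an approximation lemma.

**Notation.** We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the manifold and on any fixed exponents, and $a\approx b$ if $a\lesssim b\lesssim a$. The geodesic flow is $g_t$, the geodesic with initial vector $v$ is $\gamma_v$, and $d$ is the Sasaki distance.

## 2 Nonpositively curved manifolds

This section records the facts about Jacobi fields that we use, together with three inequalities for nonnegative functions. See [Ba, Eb, HI] for the standard material.

### 2.1 Stable Jacobi fields

Let $M$ be closed and nonpositively curved, and let $v\in T^1_xM$. For each $e\in T_xM$ there is a unique Jacobi field $Y$ along $\gamma_v$ with $Y(0)=e$ that is bounded for $t\ge0$. We call it *stable*. Its norm is nonincreasing.

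Set $U(v)e=-Y'(0)$. Then $U(v)$ is symmetric, nonnegative and uniformly bounded, and $U(v)v=0$. It is the Hessian at $x$ of the Busemann function of $\gamma_v$.

For a vector field $W$ along a geodesic $\gamma$, put
$$\omega(W)=|W'|^2-\langle R(W,\gamma')\gamma',W\rangle .$$
This is a nonnegative quadratic form in $(W,W')$. A stable field satisfies $\frac12(|Y|^2)''=\omega(Y)$ with $|Y|^2$ bounded, so
$$\int_0^\infty\omega(Y)\,dt=\langle U(v)e,e\rangle,\qquad \int_0^\infty t\,\omega(Y)\,dt\le\tfrac12|e|^2. \tag{2.1}$$
If $W(0)=e$ and $W(T)=0$, integration by parts shows that the $\omega$-pairing of $Y$ and $W$ over $[0,T]$ equals $\langle U(v)e,e\rangle$. By Cauchy–Schwarz,
$$\langle U(v)e,e\rangle\le\int_0^T\omega(W)\,dt. \tag{2.2}$$

### 2.2 Surfaces

Let $S$ be a closed surface without focal points, and let $\kappa=-K$ be minus the Gauss curvature. Along $\gamma_v$ we consider three solutions of $z''=\kappa z$:

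- $J$, with $J(0)=0$ and $J'(0)=1$;
- $j_T$, with $j_T(0)=1$ and $j_T(T)=0$;
- the stable solution $j=\lim_{T\to\infty}j_T$.

On $[0,\infty)$, the function $J$ is increasing and $j$ is positive and nonincreasing. The horocycle curvature $k=-j'(0)$ is uniformly bounded. The number $k_T=-j_T'(0)$ is the curvature of the circle of radius $T$ in $\widetilde S$ with inward normal $v$.

Since $j_T=j-\frac{j(T)}{J(T)}J$, we have
$$0\le j_T\le j\le1\ \text{ on }[0,T],\qquad 0\le k_T-k\le 1/J(T). \tag{2.3}$$
The Wronskians are $J'j-Jj'=J'j_T-Jj_T'=1$.

Now suppose $\kappa\ge0$. Then $J'\ge1$ and $j_T'\le0$ on $[0,T]$, so
$$j_T\le1/J'\quad\text{on }[0,T]. \tag{2.4}$$
Also $j(0)=j(T)-Tj'(T)+\int_0^Tt\kappa j\,dt$, and $j$ is convex. Hence
$$j(T)\le\Big(1+\int_0^Tt\kappa\,dt\Big)^{-1},\qquad k\ge\frac{1-j(T)}T. \tag{2.5}$$

### 2.3 Nonnegative functions

Part (1) of the next lemma is Glaeser's inequality [Gl]; compare [LMM2, Lemma 4.4].

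**Lemma 2.1.** *Let $f:\mathbb R\to[0,\infty)$. The constants below depend only on the stated bounds.*

1. *If $f''$ is bounded, then $|f'|\lesssim f^{1/2}$, so $f^{1/2}$ is Lipschitz.*
2. *If $f'''$ is bounded, then $|f'|\lesssim (f\,f''_+)^{1/2}+f^{2/3}$, where $f''_+=\max\{f'',0\}$.*
3. *If $f'''$ is bounded, then $\max_{[a,b]}f\lesssim f(a)+f(b)+(b-a)^3$.*

**Proof.** At a zero of $f$ we have $f'=0$, so in (1) and (2) we may assume $f>0$. Taylor's formula and $f\ge0$ give, for all $s>0$, the bounds
$$|f'|s\le f+Cs^2,\qquad |f'|s\le f+\tfrac12f''_+s^2+Cs^3$$
respectively. Take $s=f^{1/2}$ in the first and $s=\min\{(f/f''_+)^{1/2},f^{1/3}\}$ in the second.

For (3), let $\ell=b-a$ and suppose that the maximum $m$ is attained at an interior point $c$. Then $f'(c)=0$ and $f''(c)\le0$. From $f(c+2\ell)\ge0$ we get $\frac12f''(c)\ell^2\ge-\frac14m-C\ell^3$. Therefore $f(a)\ge\frac34m-C'\ell^3$. ∎

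We apply the lemma to the restrictions of $\kappa$ to geodesics.

## 3 Hölder continuity on surfaces

Here we prove Theorem A. We bound the derivatives of $k_T$ and $J(T)$ in terms of $J(T)$ alone, and then choose $T$.

### 3.1 Derivatives at finite time

Let $S$ be a closed $C^3$ surface without focal points. Let $\theta\mapsto v_\theta$ be a path in $T^1S$, and write $\dot\kappa(t)=\partial_\theta\,\kappa(\gamma_{v_\theta}(t))$.

**Lemma 3.1.** *We have*
$$\partial_\theta k_T=\int_0^T\dot\kappa\,j_T^2\,dt,\qquad \partial_\theta\log J(T)=\int_0^T\dot\kappa\,J\,j_T\,dt .$$
*If the path has unit speed, then $|\dot\kappa|\lesssim|\nabla\kappa|\,(1+J)$.*

**Proof.** The function $z=\partial_\theta j_T$ solves $z''-\kappa z=\dot\kappa j_T$ with $z(0)=z(T)=0$. Multiplying by $j_T$ and integrating gives the first formula.

The function $z=\partial_\theta J$ solves $z''-\kappa z=\dot\kappa J$ with $z(0)=z'(0)=0$. The same operation gives the second formula, because $-j_T'(T)=1/J(T)$.

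Finally, the Jacobi field $\partial_\theta\gamma_{v_\theta}$ has a constant tangential component of size at most $1$. Its normal component is $z=z(0)j+(z'(0)+kz(0))J$ with $|z(0)|,|z'(0)|\le1$. ∎

### 3.2 Proof of Theorem A

By Lemma 2.1(1), part (a) is the case $p=\frac12$ of the following result.

**Theorem 3.2.** *Let $S$ be a closed $C^3$ surface with $\kappa\ge0$ and $|\nabla\kappa|\lesssim\kappa^p$, where $0<p<1$. Then $k$ is Hölder with exponent $1/(3-2p)$.*

For the surfaces in Remark 1.2 one can take $p=(r-3)/(r-2)$, which gives the exponent $(r-2)/r$.

**Proof of Theorem 3.2 and Theorem A(b).** In the setting of Theorem A(b), put $p=0$. We claim that in both settings, for all $T\ge1$ and along all unit speed paths,
$$|\partial_\theta k_T|\lesssim J(T)^{2-2p},\qquad |\partial_\theta\log J(T)|\lesssim J(T)^{3-2p}. \tag{3.1}$$
In the integrals of Lemma 3.1, the interval $[0,1]$ contributes $O(1)$. Also $J(t)\ge J(1)\approx1$ for $t\ge1$. So it suffices to bound
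$$\int_1^T|\nabla\kappa|\,Jj_T^2\,dt\qquad\text{and}\qquad\int_1^T|\nabla\kappa|\,J^2j_T\,dt.$$

*The setting of Theorem 3.2.* By (2.4) and $J'\ge1$, these integrals are bounded by constant multiples of $\int_1^T\kappa^pJ^m/J'\,dt$, with $m=1$ and $m=2$ respectively. Substitute $\kappa=J''/J$ and apply Hölder's inequality:
$$\int_1^T\frac{\kappa^pJ^m}{J'}\,dt\le\Big(\int_1^T\frac{J''}{(J')^{1/p}}\,dt\Big)^{p}\Big(\int_1^TJ^{\frac{m-p}{1-p}}\,dt\Big)^{1-p}.$$
The first integral on the right is at most $\int_1^\infty x^{-1/p}dx<\infty$. In the second we use $dt\le dJ$. The product is $\lesssim J(T)^{m+1-2p}$, which is (3.1).

*The setting of Theorem A(b).* Let $Q=j/J$. Then $Q'=-J^{-2}$. On $[1,T]$ we have $j_T\le JQ$ and $J\le\min\{J(T),1/Q\}$. Changing variables to $x=Q(t)$ gives
$$\int_1^TJj_T^2\,dt\le\int_0^\infty\min\{J(T),x^{-1}\}^5x^2\,dx\lesssim J(T)^2,$$
$$\int_1^TJ^2j_T\,dt\le\int_0^\infty\min\{J(T),x^{-1}\}^5x\,dx\lesssim J(T)^3 .$$
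This proves (3.1).

Put $\nu=3-2p$. The second estimate in (3.1) says that $F_T=J(T)^{-\nu}$ is a Lipschitz function on $T^1S$, with a constant $C_0$ independent of $T\ge1$. For each $v$ we have $J(T)\to\infty$, since $J$ increases and $\int_1^\infty J^{-2}\le Q(1)$.

Let $\delta=d(v,w)>0$ be small, and choose $T\ge1$ with $F_T(v)=2C_0\delta$. Along a shortest path from $v$ to $w$ we have $C_0\delta\le F_T\le3C_0\delta$, so $J(T)\approx\delta^{-1/\nu}$ there. By (2.3) and (3.1),
$$|k(v)-k(w)|\lesssim\delta^{1/\nu}+\delta\cdot\delta^{-(\nu-1)/\nu}=2\delta^{1/\nu}.\qquad ∎$$

## 4 Curvature of horocycles

This section proves Theorem B. Unless stated otherwise, $S$ is a closed $C^5$ surface with $\kappa\ge0$. For a unit vector $v$ with unit normal $v^\perp$, define
$$\kappa^\perp(v)=|d\kappa(v^\perp)|,\qquad h(v)=\operatorname{Hess}\kappa(v^\perp,v^\perp),\qquad E(v)=\int_{-1}^1\kappa(\gamma_v(t))\,dt .$$
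The function $h$ is Lipschitz. The theorem will follow from the next estimate.

**Proposition 4.1.** *If a geodesic satisfies $\int_0^Lt\kappa\,dt\le1$, then $\int_0^L\kappa^\perp dt\lesssim1$, uniformly in $L$.*

Lemma 2.1(1) bounds the contribution of each dyadic interval by a constant. The task is to make these bounds summable. We show that a geodesic which nearly attains the bound on one interval is nearly periodic. It then keeps meeting curvature, which contradicts the hypothesis.

### 4.1 Pairs of geodesics

Let $\alpha,\beta$ be unit speed geodesics in $\widetilde S$. In Fermi coordinates along $\beta$ the metric is $G^2d\sigma^2+dy^2$. Here $G_{yy}=\kappa G$, and $G=1$, $G_y=0$ at $y=0$. Write $(\sigma(t),y(t))$ for the coordinates of $\alpha(t)$. Then
$$G^2\sigma'^2+y'^2=1,\qquad y''=\frac{G_y}G(1-y'^2).$$
The Riccati equation for $G_y/G$ shows that $G_y/(Gy)$ lies between $0$ and the maximum of $\kappa$ on the perpendicular from $\alpha(t)$ to $\beta$. By Lemma 2.1(3),
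$$y''=qy,\qquad 0\le q(t)\lesssim\min\big\{1,\ \kappa(\alpha(t))+\kappa(\beta(\sigma(t)))+|y(t)|^3\big\}. \tag{4.1}$$
In particular $|y|$ is convex.

If $|y|+|y'|$ is small and $\sigma'>0$, then $\frac12\le\sigma'\le1$ and $d(\alpha'(t),\beta'(\sigma(t)))\lesssim|y(t)|+|y'(t)|$.

The next lemma says that where $h$ is positive, two nearby geodesics that both meet little curvature must be very close.

**Lemma 4.2.** *There is $c_1>0$ with the following property. Let $0<\epsilon\le1$ and $h(v)\ge\epsilon$, and let $w_1,w_2\in T^1\widetilde S$ be within $c_1\epsilon$ of $v$. Then for some $|u|\le\frac14$,*
$$d(w_1,g_uw_2)\lesssim\epsilon^{-2}\big(E(w_1)+E(w_2)\big)^{1/2}.$$

**Proof.** Take $\alpha=\gamma_{w_1}$, $\beta=\gamma_{w_2}$ and $\ell=c_1\epsilon$. For $|t|\le\ell$ we have $|\sigma|+|y|+|y'|\lesssim\ell$ and $\frac12\le\sigma'\le1$. The unit tangents to the perpendicular from $\alpha(t)$ to $\beta$ are within $O(\ell)$ of $\pm v^\perp$.

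If $c_1$ is small, the second derivative of $\kappa$ along this perpendicular is therefore at least $\epsilon/2$. Since $\kappa\ge0$ at its midpoint,
$$\kappa(\alpha(t))+\kappa(\beta(\sigma(t)))\ge\tfrac18\epsilon\,y(t)^2 .$$
Integrating gives $\int_{-\ell}^\ell y^2\lesssim\epsilon^{-1}(E(w_1)+E(w_2))$.

By (4.1), $y(t)=y(0)+ty'(0)+O\big(\ell^2(|y(0)|+\ell|y'(0)|)\big)$ for $|t|\le\ell$. Hence $\int_{-\ell}^\ell y^2\gtrsim\ell^3(y(0)^2+y'(0)^2)$. Take $u=\sigma(0)$. ∎

### 4.2 Geodesics that meet little curvature

**Lemma 4.3.** *Let $\gamma$ be a geodesic with $\int_0^Lt\kappa\,dt\le1$, and let $T\ge1$ be an integer with $2T\le L$. Then*
$$\int_T^{2T}\kappa^\perp dt\lesssim T^{-1/40}+(T/L)^{1/9}.$$

**Proof.** Set
$$\epsilon=A\max\{T^{-1/20},(T/L)^{2/9}\},$$
where $A$ is a large constant depending only on $S$. Implied constants in Steps 1–5 do not depend on $A$.

We have $\int_T^{2T}\kappa\le1/T$, so $\int_T^{2T}\kappa^\perp\lesssim1$ by Lemma 2.1(1) and Cauchy–Schwarz. We may therefore assume $\epsilon<1$. Then $T$ and $L/T$ are large, and
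$$\epsilon^{-1}\le A^{-1}T^{1/20}. \tag{4.2}$$

*Step 1: reduction to counting.* Divide $[T,2T]$ into unit intervals. Call such an interval $I$ *active* if $\int_I\kappa\ge\epsilon T^{-2}$ and $h(\gamma'(t))\ge\epsilon$ for some $t\in I$.

Suppose that there are fewer than $\epsilon T$ active intervals. Using Lemma 2.1(1,2) and Hölder's inequality, we bound the contributions to $\int_T^{2T}\kappa^\perp$ as follows.

- The active intervals contribute $\lesssim(\epsilon T\cdot T^{-1})^{1/2}=\epsilon^{1/2}$.
- The intervals with $\int_I\kappa<\epsilon T^{-2}$ contribute $\lesssim T\cdot\epsilon^{1/2}T^{-1}=\epsilon^{1/2}$.
- The intervals on which $h<\epsilon$ contribute $\lesssim\int_T^{2T}(\epsilon^{1/2}\kappa^{1/2}+\kappa^{2/3})\lesssim\epsilon^{1/2}+T^{-1/3}$.

These bounds give the lemma. So we assume that there are at least $\epsilon T$ active intervals, and derive a contradiction.

*Step 2: a first return.* Pick a time with $h\ge\epsilon$ in each active interval, and keep a $10$-separated subset of $\gtrsim\epsilon T$ of these times. Cover $T^1S$ by $O(\epsilon^{-3})$ sets of diameter at most $c_1\epsilon$. One of these sets contains $\gamma'(t)$ for $\gtrsim\epsilon^4T$ of the chosen times, and $\epsilon^4T\ge A^4$. Two of these times, $t_0<t_0'$, satisfy $10\le t_0'-t_0\lesssim\epsilon^{-4}$.

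Lift $\gamma$ to $\widetilde S$ and put $v=\gamma'(t_0)$. There is a deck transformation $\Phi$ with $d(\Phi^{-1}\gamma'(t_0'),v)\le c_1\epsilon$.

For $T-2\le t\le L-1$ we have $E(\gamma'(t))\le2/T$. When both vectors in Lemma 4.2 are of this form, up to deck transformations, the bound in that lemma is at most
$$\rho=C_1\epsilon^{-2}T^{-1/2}$$
for a suitable constant $C_1$. In particular, there is $t_1$ with $|t_1-t_0'|\le\frac14$ and $d(\Phi^{-1}\gamma'(t_1),v)\le\rho$.

Put $\tau=t_1-t_0$. By (4.2),
$$9\le\tau\lesssim\epsilon^{-4}\le A^{-4}T^{1/5},\qquad\tau^2\rho\lesssim A^{-10},\qquad\tau\rho\lesssim A^{-7}\epsilon . \tag{4.3}$$

*Step 3: the return repeats.* Since $\kappa^{1/2}$ is Lipschitz and $E\le2/T$, we have $\kappa\lesssim T^{-2/3}$ on $\gamma[t_0,t_1]$. Hence $\kappa\lesssim\tau^{-2}$ within distance $1/\tau$ of this segment. By the Jacobi equation, $\|dg_t\|\lesssim\tau$ for $0\le t\le\tau$ along orbits that stay in this region.

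Let $d(w,v)\le\rho$. Since $\tau^2\rho$ is small, a continuity argument shows that the orbits of all points on a shortest path from $v$ to $w$ do stay in this region. Thus
$$d(g_\tau w,g_\tau v)\lesssim\tau\rho .$$

Suppose that $t_i<L/2$ has been found with $d(\Phi^{-i}\gamma'(t_i),v)\le\rho$. Then $\Phi^{-i}\gamma'(t_i+\tau)$ is within $O(\tau\rho)$ of $\gamma'(t_1)$, which is within $\rho$ of $\Phi v$. By (4.3), $\Phi^{-i-1}\gamma'(t_i+\tau)$ is within $c_1\epsilon$ of $v$. So Lemma 4.2 applies again, and restores the distance to $\rho$.

By induction we obtain times $t_0<t_1<\dots<t_N$ with $L/2\le t_N\le L-3$ and
$$|t_{i+1}-t_i-\tau|\le\tfrac14,\qquad d(\Phi^{-i}\gamma'(t_i),v)\le\rho. \tag{4.4}$$
Here $N\tau\approx L$, and $N$ is large.

*Step 4: late returns are much closer.* Let $E_i=\int_{t_i-2}^{t_i+2}\kappa\,dt$. These intervals are disjoint, and $t_i\gtrsim L$ for $i\ge N/10$. Hence $\sum_{i\ge N/10}E_i\lesssim1/L$. It follows that all but at most $N/100$ of the indices in $[N/10,N]$ satisfy
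$$E_i\lesssim\tau L^{-2}\lesssim\epsilon^{-4}L^{-2}.$$
Call these indices *quiet*.

Choose a quiet $m\in[0.4N,0.5N]$. Then choose $i\in[0.1N,0.2N]$ and $i'\in[0.4N,0.5N]$ such that $i$, $i+m$, $i'$ and $i'+m$ are all quiet.

Apply Section 4.1 to $\alpha=\gamma$ and $\beta=\Phi^{-m}\gamma$. By (4.4), $d(\alpha'(t_l),\beta'(t_{l+m}))\le2\rho$ for $0\le l\le N-m$. By convexity, $|y|\le2\rho$ on $[t_0,t_{i'}]$. Then (4.1) gives $|y|+|y'|\lesssim\rho$ on $[t_0-1,t_{i'}]$. On this interval we therefore have
$$\tfrac12\le\sigma'\le1,\qquad \sigma(t_0)=t_m+O(\rho),\qquad t/2\le\sigma(t)\le L. \tag{4.5}$$

Put $D=\epsilon^{-4}/L$. For $l=i$ and $l=i'$, apply Lemma 4.2 to the vectors $\Phi^{-l}\gamma'(t_l)$ and $\Phi^{-l-m}\gamma'(t_{l+m})$. This gives $|y(t_i)|+|y(t_{i'})|\lesssim D$. Since $t_{i'}-t_i\gtrsim L$, convexity and the mean value theorem give $t_*\in[t_i,t_{i'}]$ with
$$|y(t_*)|\lesssim D,\qquad|y'(t_*)|\lesssim D/L .$$

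*Step 5: back to time $t_0$.* For $t_0-1\le t\le t_*$, Taylor's formula and (4.1) give
$$|y(t)|\le CD+\int_t^{t_*}u\,q(u)\,|y(u)|\,du .$$
By the hypothesis on $\gamma$ and (4.5),
$$\int_t^{t_*}u\,\kappa(\alpha(u))\,du\le1,\qquad\int_t^{t_*}u\,\kappa(\beta(\sigma(u)))\,du\le4 .$$
As long as $|y|\le L^{-2/3}$ on $[t,t_*]$, we also have $\int_t^{t_*}u|y|^3du\le1$. In that case $\int_t^{t_*}uq\,du\lesssim1$ by (4.1), and Gronwall's inequality gives $|y|\lesssim D$ on $[t,t_*]$.

By (4.2), $DL^{2/3}\le A^{-4}$. So the condition $|y|\le L^{-2/3}$ never fails, and $|y|\lesssim D$ on all of $[t_0-1,t_*]$.

Since $\kappa^{1/2}$ is Lipschitz, $\kappa(\alpha(t))\lesssim\kappa(\beta(\sigma(t)))+y(t)^2$. Integrate this over $[t_0-1,t_0+1]$. This interval contains an active interval, and $\sigma$ maps it into $[t_m-2,t_m+2]$. We obtain
$$\epsilon T^{-2}\lesssim E_m+D^2\lesssim\epsilon^{-8}L^{-2}.$$
Thus $\epsilon^9\lesssim(T/L)^2\le A^{-9}\epsilon^9$, which is false for large $A$. ∎

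**Proof of Proposition 4.1.** Sum the bound of Lemma 4.3 over $T=1,2,4,\dots$ with $2T\le L$. Both resulting series are geometric. What remains is $[0,1]$ and part of one dyadic interval, and each contributes $O(1)$ by Lemma 2.1(1). ∎

**Remark 4.4.** The proposition also holds for closed $C^3$ surfaces with $\kappa\ge0$ and $|\nabla\kappa|\lesssim\kappa^p$, where $\frac12<p<1$. Indeed,
$$\int_1^L\kappa^p\,dt\le\Big(\int_1^Lt\kappa\,dt\Big)^p\Big(\int_1^\infty t^{-p/(1-p)}dt\Big)^{1-p}\lesssim1 .$$
This covers the surfaces in Remark 1.2 for all $r>4$.

### 4.3 Proof of Theorem B

The following argument uses only the conclusion of Proposition 4.1, so it also applies in the setting of Remark 4.4.

Given a geodesic, put $s_0=0$ and define $s_{i+1}$ by
$$\int_{s_i}^{s_{i+1}}(t-s_i)\kappa\,dt=1 .$$
If there is no solution, put $s_{i+1}=\infty$ and stop. By (2.5), applied from time $s_i$, we have $j(s_{i+1})\le\frac12j(s_i)$ whenever $s_{i+1}<\infty$. Proposition 4.1 then gives
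$$\int_0^\infty\kappa^\perp j^3\,dt\lesssim\sum_i8^{-i}\lesssim1, \tag{4.6}$$
uniformly over all geodesics.

Let $v_\theta$ be the inward unit normals to a circle of radius $T$ in $\widetilde S$, where $\theta$ is arclength on the circle. The Jacobi field $\partial_\theta\gamma_{v_\theta}$ is normal and has length $j_T$, so $|\dot\kappa|=\kappa^\perp j_T$. By Lemma 3.1, (2.3) and (4.6),
$$|\partial_\theta k_T(v_\theta)|\le\int_0^T\kappa^\perp j_T^3\,dt\lesssim1 .$$
So the curvature of circles is Lipschitz in arclength, with a constant independent of the circle.

Every horocycle is a locally uniform $C^1$ limit of circles with $T\to\infty$, and $k_T\to k$ uniformly. The Lipschitz bound passes to the limit. ∎

### 4.4 Sharpness

**Proposition 4.5.** *Let $S$ be a closed smooth nonpositively curved surface with a closed geodesic $\beta$ near which $\kappa\approx\operatorname{dist}(\cdot,\beta)^2$. Let $v=\beta'(0)$. Then $k$ is not Hölder at $v$ with any exponent above $\frac12$, and the curvature of the horocycle of $v$ is not differentiable at $v$.*

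Examples are the surfaces of [LMM1] with profile $1+s^4$.

**Proof.** We have $k(v)=0$. By (2.5), $k(w)\gtrsim1/T$ whenever $\int_0^Tt\kappa\,dt\gtrsim1$ along $\gamma_w$. Let $y$ be the signed distance from $\gamma_w$ to $\beta$ in $\widetilde S$. While $y$ is small, $y''=qy$ with $0\le q\lesssim y^2$.

First let $w$ have the same footpoint as $v$ and make a small angle $\theta$ with it. Then $|y(t)|\approx\theta t$ for $0\le t\le T=c\,\theta^{-1/2}$, where $c$ is a small constant. So $\int_0^Tt\kappa\gtrsim\theta^2T^4\gtrsim1$, and $k(w)\gtrsim\theta^{1/2}$.

Now let $w$ lie on the stable leaf of $v$, with $y(0)=y_0>0$ small. Then $y$ is nonnegative, convex and nonincreasing, and $y'\to0$. Integrating $y''\lesssim y^3$ gives $|y'|\lesssim y^2$. Hence $y\approx y_0$ for $0\le t\le T=c/y_0$, and $k(w)\gtrsim y_0$. The same holds on the other side of $\beta$. ∎

## 5 Higher dimensions

We first prove the upper bounds of Theorem C by transporting test fields between nearby geodesics. We then construct the example of Theorem D.

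### 5.1 Proof of Theorem C

Tangent spaces of $\widetilde M$ are identified by parallel transport along geodesics.

**Lemma 5.1.** *Let $T\ge2$ and $\delta\le1$. If $v,w\in T^1\widetilde M$ satisfy $d(g_tv,g_tw)\le\delta$ for $0\le t\le T$, then*
$$\|U(v)-U(w)\|\lesssim\delta(\log T)^{1/2}+\delta^2T+T^{-1}.$$

**Proof.** Let $P_t$ be parallel transport from $\gamma_v(t)$ to $\gamma_w(t)$. For a field $W$ along $\gamma_v$, put $\overline W=PW$. The connecting geodesics sweep out area at rate at most $\delta$, and the curvature is bounded. Hence $|\overline W'-PW'|\lesssim\delta|W|$.

The function $(u,e)\mapsto-\langle R(e,u)u,e\rangle$ on pairs of unit vectors is nonnegative and $C^2$. By Lemma 2.1(1) its square root is Lipschitz. Therefore
$$\omega(\overline W)^{1/2}\le\omega(W)^{1/2}+C\delta|W| .$$

Let $Y$ be a stable field along $\gamma_v$ with $Y(0)=e$, $|e|=1$, and take $W=(1-t/T)Y$. Integration by parts gives
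$$\int_0^T\omega(W)=\langle U(v)e,e\rangle+T^{-2}\int_0^T|Y|^2\le\langle U(v)e,e\rangle+T^{-1}.$$
Also $\omega(W)^{1/2}\le\omega(Y)^{1/2}+T^{-1}$. By (2.1),
$$\int_0^T\omega(Y)^{1/2}\le\Big(\int_0^\infty(1+t)\,\omega(Y)\Big)^{1/2}\big(\log(1+T)\big)^{1/2}\lesssim(\log T)^{1/2}.$$
Applying (2.2) to $\overline W$ now gives
$$\langle U(w)P_0e,P_0e\rangle\le\langle U(v)e,e\rangle+T^{-1}+C\delta(\log T)^{1/2}+C\delta^2T .$$
Exchange $v$ and $w$ to finish. ∎

For Theorem C(a), there is $\Lambda>0$ with $d(g_tv,g_tw)\le e^{\Lambda t}d(v,w)$ for $t\ge0$. Apply the lemma with $T=|\log d(v,w)|/(2\Lambda)$ and $\delta=d(v,w)^{1/2}$.

For Theorem C(b), let $b$ be a Busemann function. Take $v=-\nabla b(x)$ and $w=-\nabla b(x')$, where $x,x'$ are at a small distance $\delta_0$. The rays $\gamma_v$ and $\gamma_w$ are asymptotic, so by convexity they remain within $\delta_0$ of each other. Since $\operatorname{Hess}b$ is bounded, $d(g_tv,g_tw)\lesssim\delta_0$ for all $t\ge0$. Apply the lemma with $\delta\approx\delta_0$ and $T=1/\delta_0$. ∎

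### 5.2 Proof of Theorem D

*The manifold.* Take a complete noncompact hyperbolic $n$-manifold of finite volume, and cut off its cusps along horospherical cross-sections. Their union is a closed flat manifold $(\Sigma,g_\Sigma)$. Join two copies of the resulting compact piece by $[-a,a]\times\Sigma$, with the metric
$$dr^2+e^{-2a}f(r)^2g_\Sigma,\qquad f(r)=e^{|r|}+\chi(|r|-a)\,e^{-|r|}.$$
Here $\chi$ is a fixed smooth function equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.

Near $r=\pm a$ this is the cusp metric. We obtain a smooth metric $g$ on a closed manifold $M$, and the coordinates used give $M$ a real-analytic structure. Identify $\Sigma$ with $\{r=0\}$. Near $\Sigma$ we have $f=2\cosh r$, so $g$ is analytic there.

For large $a$ we have $f''>0$. The sectional curvatures of the warped product are convex combinations of $-f''/f$ and $-(f'/f)^2$. Hence all sectional curvatures of $g$ at $x\in M$ are at most $-c\operatorname{dist}(x,\Sigma)^2$, for some $c>0$.

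By Lemma A.1, for each $\eta>0$ there is an analytic metric whose $2$-jet at every $x$ differs from that of $g$ by at most $\eta\operatorname{dist}(x,\Sigma)^2$. Fix such a metric with $\eta$ small, and use it from now on. It has the following properties.

- The sectional curvature is nonpositive, and negative off $\Sigma$. In particular $M$ has rank one.
- The hypersurface $\Sigma$ is totally geodesic, and $\partial_r$ is a parallel unit normal along it.
- For $v\in T^1\Sigma$, the operator $-R(\cdot,v)v$ is the orthogonal projection onto $\partial_r$.

It follows that $U(v)$ is also this projection. So $\operatorname{tr}U(v)=1$ for all $v\in T^1\Sigma$.

*The vectors.* Take a closed geodesic in $\Sigma$, of length $\ell$. Its linearised Poincaré map in $T^1M$ has simple eigenvalues $e^{\pm\ell}$, and all its other eigenvalues have modulus $1$.

By the strong unstable manifold theorem [HPS], a point $v$ of this orbit has a strong unstable curve, tangent to the Jacobi field $e^t\partial_r$. Choose $w$ on this curve with footpoint off $\Sigma$. Then $v_t=g_{-t}v$ and $w_t=g_{-t}w$ satisfy
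$$d(v_t,w_t)\lesssim e^{-t/2}\qquad(t\ge0). \tag{5.1}$$

*A lower bound in all directions.* The curvature is negative at the footpoint of $w$. So by (2.1) there is $\lambda>0$ with $U(w)\ge\lambda$ on $w^\perp$.

Let $Y$ be a stable field along $\gamma_{w_t}$ whose initial value is a unit vector $e\perp w_t$. By (2.1),
$$\langle U(w_t)e,e\rangle=\int_0^t\omega(Y)+\langle U(w)Y(t),Y(t)\rangle\ge\frac{(1-|Y(t)|)^2}t+\lambda|Y(t)|^2\ge\frac1{t+\lambda^{-1}} . \tag{5.2}$$

*A lower bound in one direction.* By (5.1), the orbits of $v_t$ and $w_t$ stay $O(e^{-t/4})$-close during $[0,t/2]$. Hence there is a parallel unit normal field $e_1$ along $\gamma=\gamma_{w_t}$ that stays $O(te^{-t/4})$-close to $\partial_r$ during this time. There,
$$-\langle R(Z,\gamma')\gamma',Z\rangle\ge\langle Z,e_1\rangle^2-Cte^{-t/4}|Z|^2\quad\text{for all }Z.$$
Let $Y$ be the stable field with $Y(0)=e_1(0)$, and put $z=\langle Y,e_1\rangle$. Since $z(0)=1$ and $|Y|\le1$,
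$$\langle U(w_t)e_1,e_1\rangle\ge\int_0^{t/2}(z'^2+z^2)-Ct^2e^{-t/4}\ge\tanh(t/2)-Ct^2e^{-t/4}. \tag{5.3}$$

Complete $e_1(0)$ to an orthonormal basis of $w_t^\perp$. Use (5.3) for $e_1(0)$ and (5.2) for the other $n-2\ge1$ vectors. For large $t$ this gives
$$\operatorname{tr}U(w_t)-\operatorname{tr}U(v_t)\ge\frac{n-2}{t+\lambda^{-1}}-O(t^2e^{-t/4})\gtrsim\frac1t\gtrsim\frac1{|\log d(v_t,w_t)|},$$
where the last step uses (5.1). ∎

## A Analytic approximation

We use two classical facts about a compact real-analytic manifold $M$ [Ca, Gr].

- Analytic functions are dense in $C^\infty(M)$.
- Cartan's Theorems A and B hold: every stalk of a coherent analytic sheaf $\mathcal F$ is generated by global sections, and $H^1(M,\mathcal F)=0$.

**Lemma A.1.** *Let $\Sigma\subset M$ be a closed analytic hypersurface, and let $g$ be a smooth metric that is analytic near $\Sigma$. For each $\eta>0$ there is an analytic metric $g'$ such that the $2$-jet of $g'-g$ at every $x\in M$ has norm at most $\eta\operatorname{dist}(x,\Sigma)^2$.*

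**Proof.** Let $\mathcal E$ be the sheaf of analytic symmetric $2$-tensors. Let $\mathcal F\subset\mathcal E$ consist of those vanishing to order at least $4$ along $\Sigma$. The sheaf $\mathcal F$ is locally free, hence coherent.

The metric $g$ defines a global section of $\mathcal E/\mathcal F$. By Cartan's Theorem B, this section lifts to a global analytic tensor $g_0$. By Cartan's Theorem A and compactness, finitely many global sections $s_i$ generate every stalk of $\mathcal F$.

Near $\Sigma$, the tensor $g-g_0$ is a section of $\mathcal F$. Away from $\Sigma$, the $s_i$ span all symmetric $2$-tensors. A partition of unity therefore gives $g=g_0+\sum_i\phi_is_i$ with smooth functions $\phi_i$.

Set $g'=g_0+\sum_i\psi_is_i$, where each $\psi_i$ is analytic and sufficiently $C^2$-close to $\phi_i$. The $2$-jet of each $s_i$ at $x$ is $O(\operatorname{dist}(x,\Sigma)^2)$, so $g'$ is a metric with the required property. ∎
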